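\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\title{A short proof of the Cheeger bound for multivariate\\ Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohs and Rathmair [Stable Gabor phase retrieval for multivariate functions,
J.~Eur.~Math.~Soc.\ (2022)] showed that the stability of recovering a function $f$ on $\R^d$
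from the modulus of its Gabor transform $\G f$ is governed by the Cheeger constant of that
modulus. The largest part of their proof is an estimate for logarithmic derivatives of entire
functions, obtained by potential theory.

In this note we reduce that estimate to an inequality for a single Blaschke factor and give a
short, self-contained proof of the whole theorem. The argument also yields more. The $L^p$
stability estimate holds for $1\le p<2$ in every dimension, rather than for $p<2d/(2d-1)$, and
with a lighter polynomial weight.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
In \emph{phase retrieval} one observes only the moduli of linear measurements of a signal and
tries to recover the signal up to a unimodular factor. Since observations are never exact, one
needs to know whether nearby moduli force nearby signals. We consider this question for the
measurements that model ptychography with a Gaussian probe.

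\begin{definition}
The \emph{Gabor transform} of $f\in\mathcal{S}'(\R^d)$ is
\[
\G f(x,y)=\int_{\R^d}f(t)\,e^{-\pi|t-x|^2}e^{-2\pi i t\cdot y}\,dt,\qquad x,y\in\R^d,
\]
where the integral denotes the distributional pairing. The \emph{modulation space}
$\mathcal{M}^p(\R^d)$ consists of those $f$ for which $\G f\in L^p(\R^{2d})$.
\end{definition}

\subsection{Related work}
Phase retrieval from frames is never uniformly stable in infinite dimensions \cite{CCD,AG}, so
one asks for stability at a given signal $f$. The basic obstruction is disconnectedness. If
$|\G f|$ consists of two distant bumps, a change of their relative phase is almost invisible in
the data. The following quantity measures this effect.

\begin{definition}
Let $w\ge0$ be continuous and integrable on a domain $\Omega\subset\R^{2d}$. Its
\emph{Cheeger constant} is
\[
h(w,\Omega)=\inf_A\frac{\int_{\partial A\cap\Omega}w\,d\sigma}
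{\min\{\int_Aw,\ \int_{\Omega\setminus A}w\}},
\]
where $\sigma$ is surface measure and $A$ runs over the open subsets of $\Omega$ for which
$\partial A\cap\Omega$ is a smooth hypersurface and the denominator is positive.
\end{definition}

Building on work of Alaifari, Daubechies, Grohs and Yin \cite{ADGY}, Grohs and Rathmair
\cite{GR1} bounded the local stability constant in terms of the reciprocal Cheeger constant for
$d=1$ and $1\le p<2$, up to a factor depending on $f$. In \cite{GR2} they removed this factor and
treated all $d$, for $p<2d/(2d-1)$.

Subsequent work concerns other norms, windows and notions of connectedness
\cite{GR3,Rathmair,FG}. Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} exhibit dense sets of
signals with zero and with positive Cheeger constant, and they extend and simplify stability
results on bounded domains. Stability in $L^2$ at particular signals is studied in
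\cite{BDPRT,BR}. We are not aware of a second proof of the theorem of \cite{GR2} itself, in which
the domain is arbitrary and the implicit constant is independent of both domain and signal.

\subsection{Contribution}
Our aim is a short proof of that theorem, which reads as follows.

\begin{introthm}[{Grohs and Rathmair \cite[Theorem 4.4]{GR2}}]\label{thm:A}
Let $1\le p<2d/(2d-1)$ and $q>p/(1-p\frac{2d-1}{2d})$, and let $\Omega\subset\R^{2d}$ be a
domain. Let $f\in\mathcal{M}^p(\R^d)$ be nonzero, and let $|\G f|$ attain its global maximum at
$z_0$. Then every $g\in\mathcal{M}^p(\R^d)$ satisfies
\begin{multline*}
\inf_{|a|=1}\|\G g-a\G f\|_{L^p(\Omega)}\le C\big(1+h(|\G f|^p,\Omega)^{-1}\big)\\
\cdot\Big(\big\||\G g|-|\G f|\big\|_{W^{1,p}(\Omega)}
+\big\|(1+|\cdot-z_0|^{2d+2})(|\G g|-|\G f|)\big\|_{L^q(\Omega)}\Big),
\end{multline*}
where $C$ depends only on $d,p,q$. (The right side is $+\infty$ if the Cheeger constant is zero.)
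\end{introthm}

We obtain Theorem \ref{thm:A} as a special case of Theorem \ref{thm:main}, which allows
$1\le p<2$ and $q>2p/(2-p)$ in every dimension. For instance, when $p=1$ the condition $q>2d$
becomes $q>2$.

The plan of the proof is due to \cite{ADGY,GR1,GR2}. One applies a Poincar\'e inequality to the
quotient of two entire functions, passes to moduli by the Cauchy--Riemann equations, and absorbs
a logarithmic derivative into the weight. We simplify the two steps that carry the technical
work.

First, the quotient has singularities, and \cite{GR2} therefore relies on a Cheeger inequality for
meromorphic functions, referring to the appendix of \cite{GR1} for the case $d=1$. We smooth the
quotient by an explicit formula whose errors have the same form as the terms already present. The
classical inequality for smooth functions is then enough.

Second, and more importantly, the logarithmic derivative is estimated in \cite[Section 3]{GR2} by
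differentiating the Poisson--Jensen formula, counting zeros through the Riesz measure, and
bounding the resulting kernels, separately for $d=1$ and $d\ge2$. None of this is needed. Under
multiplication of functions, $\log(1/|F(0)|)$ is additive and any norm of $F'/F$ is subadditive.
To bound the second quantity by the first for functions with $|F|\le1$ on the disc, it therefore
suffices to check one Blaschke factor. Fubini's theorem takes care of higher dimensions, and we
arrive at the following estimate, where $M_F(r)=\max_{|z|\le r}|F(z)|$.

\begin{introthm}\label{thm:B}
Let $1\le s<2$. If $F$ is entire on $\C^d$ and $F(0)\neq0$, then for all $r>0$
\[
\|F'/F\|_{L^s(B_r)}\le C\,r^{2d/s-1}\log\frac{M_F(2\sqrt d\,r)}{|F(0)|},
\]
where $C$ depends only on $d$ and $s$.
\end{introthm}

The case $s=1$ contains \cite[Theorem B]{GR2}. We do not claim the range $s<2$ as new. It is
classical that gradients of plurisubharmonic functions lie in $L^s_{\mathrm{loc}}$ for $s<2$, and
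the reduction to one variable by slicing is standard in that subject, see
\cite[Chapter IV]{Hormander}. We make no use of that theory. The two classical lemmas that we do
use, due to Cheeger and to Carath\'eodory, are proved below.

\subsection{Preliminaries and notation}
We identify $(x,y)\in\R^{2d}$ with $z=x-iy\in\C^d$. We write $B_r$ for the ball of radius $r$
about the origin, $\D$ for the unit disc, $\nabla$ for the real gradient, and
$F'=(\partial_1F,\dots,\partial_dF)$ for the complex gradient of a holomorphic function. The
Sobolev norm is $\|E\|_{W^{1,p}}=\|E\|_{L^p}+\|\nabla E\|_{L^p}$.

The zero set of a holomorphic function $Q\not\equiv0$ on a domain has measure zero. Outside this
set, the Cauchy--Riemann equations for $Q$ and for a local branch of $\log Q$ give
\begin{equation}\label{eq:CR}
|\nabla\re Q|=|\nabla\im Q|=|Q'|=\big|\nabla|Q|\big|.
\end{equation}
For $f\in\mathcal{S}'(\R^d)$ the Bargmann transform
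$\mathcal{B}f(z)=\int f(t)\,e^{-\pi t\cdot t+2\pi t\cdot z-\pi z\cdot z/2}\,dt$ is entire, because
the kernel is a holomorphic function of $z$ with values in $\mathcal{S}(\R^d)$. Comparing exponents
gives the familiar identity \cite[Section 3.4]{Groechenig}
\begin{equation}\label{eq:bargmann}
\G f(x,y)=e^{-\pi ix\cdot y}\rho(z)\,\mathcal{B}f(z),\qquad\rho(z):=e^{-\pi|z|^2/2}.
\end{equation}

\section{Stability in terms of the Cheeger constant}
We begin with an estimate that still contains a logarithmic derivative. It corresponds to
\cite[Corollary 2.6]{GR2}.

\begin{proposition}\label{prop:first}
Let $F\not\equiv0$ and $G$ be entire, and suppose that $u=\rho|F|$ and $v=\rho|G|$ lie in
$L^p(\Omega)$, where $1\le p<\infty$. Assume that $h=h(u^p,\Omega)>0$. For $\epsilon>0$ put
\[
\delta=|v-u|+\epsilon\rho,\qquad\Lambda=|F'/F|+\pi|z|.
\]
Then, with all norms taken in $L^p(\Omega)$,
\[
\inf_{|a|=1}\|\rho\,(G-aF)\|\le3\|\delta\|+\frac{4p}{h}\big(\|\nabla(v-u)\|+3\|\Lambda\delta\|\big).
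\]
\end{proposition}

The Cheeger constant enters through the following inequality, for which we recall the standard
argument \cite{Cheeger}.

\begin{lemma}[Cheeger]\label{lem:cheeger}
Let $w\ge0$ be continuous and integrable on $\Omega$, let $d\mu=w\,dz$, and let $\phi\in L^p(\mu)$
be real valued and smooth on $\Omega$. Then there is $m\in\R$ with
$h(w,\Omega)\,\|\phi-m\|_{L^p(\mu)}\le p\,\|\nabla\phi\|_{L^p(\mu)}$.
\end{lemma}

\begin{proof}
Let $m$ be a median of $\phi$ with respect to $\mu$. Put $A_t=\{\phi>t\}$ for $t>m$ and
$A_t=\{\phi<t\}$ for $t<m$, so that $\mu(A_t)\le\mu(\Omega)/2$. By Sard's theorem, for almost every
$t$ the set $\partial A_t\cap\Omega$ equals $\{\phi=t\}$ and is smooth, whence
$h(w,\Omega)\mu(A_t)\le\int_{\{\phi=t\}}w\,d\sigma$. Multiply by $p|t-m|^{p-1}$ and integrate in
$t$. The coarea formula gives
\[
h(w,\Omega)\int_\Omega|\phi-m|^p\,d\mu\le p\int_\Omega|\phi-m|^{p-1}|\nabla\phi|\,d\mu,
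\]
and the claim follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
We may assume $G\not\equiv0$. Pointwise statements are meant off the null set $\{FG=0\}$. Put
\[
Q=\frac GF,\qquad\theta=\frac{|F|^2}{|F|^2+\epsilon^2},\qquad\text{so that}\qquad
\theta Q=\frac{G\overline F}{|F|^2+\epsilon^2}
\]
is smooth on all of $\C^d$. Since $(1-\theta)|F|\le\epsilon$, we have
\begin{equation}\label{eq:theta}
(1-\theta)v\le|v-u|+(1-\theta)u\le\delta.
\end{equation}

\textbf{Step 1: The gradient of $\theta Q$.}
Using \eqref{eq:CR}, $|Q|=v/u$ and $|\nabla\log u|\le\Lambda$, we find
\[
u|\nabla\re Q|=u|\nabla\im Q|=u|\nabla(v/u)|=|\nabla(v-u)-(v-u)\nabla\log u|
\le|\nabla(v-u)|+\Lambda\delta.
\]
Moreover $\nabla\theta=2\theta(1-\theta)\nabla\log|F|$, so \eqref{eq:theta} gives
$u|Q||\nabla\theta|=v|\nabla\theta|\le2\Lambda\delta$. Hence both $\phi=\re(\theta Q)$ and
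$\phi=\im(\theta Q)$ satisfy
\[
u|\nabla\phi|\le|\nabla(v-u)|+3\Lambda\delta\qquad\text{and}\qquad u|\phi|\le v\in L^p(\Omega).
\]
Applying Lemma \ref{lem:cheeger} with $w=u^p$ to each of them, we obtain $c\in\C$ with
\begin{equation}\label{eq:c}
\|u\,(\theta Q-c)\|\le\frac{2p}{h}\big(\|\nabla(v-u)\|+3\|\Lambda\delta\|\big).
\end{equation}

\textbf{Step 2: Normalizing the constant.}
Write $c=|c|a$ with $|a|=1$. Then
$|Q-a|\le|Q-c|+\big||c|-1\big|\le2|Q-c|+\big||Q|-1\big|$. Multiplying by $u$ and using
\eqref{eq:theta} yields
\[
\rho\,|G-aF|\le2u|\theta Q-c|+2(1-\theta)v+|v-u|\le2u|\theta Q-c|+3\delta.
\]
Now take norms and insert \eqref{eq:c}.
\end{proof}

\section{Logarithmic derivatives of bounded holomorphic functions}
Theorem \ref{thm:B} is a rescaled form of the next proposition. Fix $1\le s<2$ and put
\[
D=\tfrac12\D,\qquad K=4\,\big\|\zeta\mapsto1/\zeta\big\|_{L^s(2\D)}<\infty.
\]

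\begin{proposition}\label{prop:log}
Let $F$ be holomorphic on $\D^d$ with $|F|\le1$ and $F(0)\ne0$. Then each of the functions
$\log|F|,\ \partial_1F/F,\dots,\partial_dF/F$ has $L^s(D^d)$-norm at most $K^d\log(1/|F(0)|)$.
\end{proposition}

For $\alpha\in\D$ let $b_\alpha(z)=(z-\alpha)/(1-\overline\alpha z)$. We need Carath\'eodory's
approximation theorem \cite[Theorem I.2.1]{Garnett}. The construction in its proof is also
classical, cf.\ \cite[Section 5.5]{Rudin}.

\begin{lemma}[Carath\'eodory]\label{lem:cara}
Every holomorphic function $F$ on $\D$ with $|F|\le1$ is a locally uniform limit of finite
products $b_{\alpha_1}\cdots b_{\alpha_n}$.
\end{lemma}

\begin{proof}
Approximating $F$ by Taylor polynomials of $\lambda F(\lambda z)$ with $\lambda\uparrow1$, we may
assume that $F$ is a polynomial with $|F|<1$ on $\overline\D$. For $n>\deg F$, Rouch\'e's theorem
gives $F(z)+z^n=\prod_{k=1}^n(z-\alpha_k)$ with all $\alpha_k\in\D$. Thus
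\[
\prod_{k=1}^nb_{\alpha_k}(z)=\frac{F(z)+z^n}{1+z^n\,\overline{F(1/\overline z)}},
\]
which tends to $F$ locally uniformly in $\D$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
\textbf{Step 1: One variable.}
Let $b=b_\alpha$ with $\alpha\neq0$, and recall that $1-|b|^2=(1-|z|^2)|b'|$. On $D$ we have
$|1-\overline\alpha z|\ge1/2$. Using $\log t\le t-1$ in the first and in the last inequality, we get
\[
0\le\log\frac1{|b|}\le\frac{1-|b|^2}{|b|}\le\Big|\frac{b'}{b}\Big|
=\frac{1-|\alpha|^2}{|1-\overline\alpha z|\,|z-\alpha|}\le\frac{4\log(1/|\alpha|)}{|z-\alpha|}.
\]
Since $|b(0)|=|\alpha|$, this proves the proposition for $F=b$. The expressions $\log|F|$, $F'/F$
and $\log(1/|F(0)|)$ all turn products into sums, so the triangle inequality in $L^s(D)$ proves it
for finite products of such factors. A general $F$ is a limit of finite products $\Pi_n$ by Lemma
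\ref{lem:cara}. Then $\Pi_n(0)\to F(0)\ne0$, and off the zeros of $F$ we have
$\log|\Pi_n|\to\log|F|$ and $\Pi_n'/\Pi_n\to F'/F$. Fatou's lemma completes the case $d=1$.

\textbf{Step 2: Induction on $d$.}
Write $z=(z_1,z')$. For almost every $z'\in D^{d-1}$ we have $F(0,z')\ne0$, so Step 1 applies to
$F(\cdot,z')$. Raising its bounds to the power $s$ and integrating in $z'$, we see that $\log|F|$
and $\partial_1F/F$ have $L^s(D^d)$-norm at most
\[
K\,\big\|\log|F(0,\cdot)|\big\|_{L^s(D^{d-1})}\le K^d\log(1/|F(0)|),
\]
by the induction hypothesis. The other derivatives follow by permuting the variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The function $H(z)=F(2rz)/M_F(2\sqrt d\,r)$ satisfies $|H|\le1$ on $\D^d$. Since
$B_r\subset2rD^d$, a change of variables and Proposition \ref{prop:log} give
\[
\|F'/F\|_{L^s(B_r)}\le(2r)^{2d/s-1}\|H'/H\|_{L^s(D^d)}\le(2r)^{2d/s-1}\,d\,K^d\log(1/|H(0)|).
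\qedhere
\]
\end{proof}

\section{Stability of Gabor phase retrieval}
It remains to combine the two preceding sections.

\begin{theorem}\label{thm:main}
Let $1\le p<2$, $2p/(2-p)<q\le\infty$ and $N>1+2d(1/p-1/q)$. Let $\Omega\subset\R^{2d}$ be a domain
and let $f,g\in\mathcal{M}^p(\R^d)$ with $f\ne0$. Suppose that $|\G f|$ attains its global maximum
at $z_0$ and that $h=h(|\G f|^p,\Omega)>0$. Then $E=|\G g|-|\G f|$ satisfies
\[
\inf_{|a|=1}\|\G g-a\G f\|_{L^p(\Omega)}\le3\|E\|_{L^p(\Omega)}
+\frac{4p}{h}\|\nabla E\|_{L^p(\Omega)}
+\frac Ch\big\|(1+|\cdot-z_0|)^NE\big\|_{L^q(\Omega)},
\]
where $C$ depends only on $d,p,q,N$.
\end{theorem}

\begin{proof}
Replacing $f(t)$ by $f(t+x_0)e^{-2\pi it\cdot y_0}$, and $g$ likewise, translates both Gabor
transforms by $-z_0$ and multiplies them by the same unimodular function. After translating
$\Omega$ as well, we may therefore assume $z_0=0$. Take $F=\mathcal{B}f$ and $G=\mathcal{B}g$ in
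Proposition \ref{prop:first}. By \eqref{eq:bargmann} we have $u=|\G f|$, $v=|\G g|$ and
$\rho|G-aF|=|\G g-a\G f|$.

Define $s$ by $1/s=1/p-1/q$. The hypotheses imply $1\le s<2$ and $Ns>2d+s$. Since $u$ is largest at
the origin, $F(0)\ne0$ and $M_F(r)\le|F(0)|e^{\pi r^2/2}$. Theorem \ref{thm:B} thus gives
$\int_{B_r}\Lambda^s\lesssim r^{2d+s}$, where from now on implicit constants depend only on
$d,p,q,N$. Summing over dyadic shells, we obtain
\[
\int_{\C^d}(1+|z|)^{-Ns}\Lambda^s\lesssim\sum_{j\ge0}2^{-jNs}\int_{B_{2^j}}\Lambda^s
\lesssim\sum_{j\ge0}2^{j(2d+s-Ns)}\lesssim1.
\]
By H\"older's inequality and $\delta=|E|+\epsilon\rho$,
\[
\|\Lambda\delta\|_{L^p(\Omega)}\lesssim\|(1+|z|)^N\delta\|_{L^q(\Omega)}
\lesssim\|(1+|z|)^NE\|_{L^q(\Omega)}+\epsilon.
\]
Insert this into Proposition \ref{prop:first} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $(2d-1)/(2d)\ge1/2$, the hypotheses of Theorem \ref{thm:A} imply $p<2$ and $q>2p/(2-p)$. Hence
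Theorem \ref{thm:main} applies with $N=2d+2$, and
$(1+t)^{2d+2}\le2^{2d+1}(1+t^{2d+2})$ for $t\ge0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADGY}
R.~Alaifari, I.~Daubechies, P.~Grohs and R.~Yin.
Stable phase retrieval in infinite dimensions.
\emph{Found. Comput. Math.} 19 (2019), 869--900.

\bibitem{AG}
R.~Alaifari and P.~Grohs.
Phase retrieval in the general setting of continuous frames for Banach spaces.
\emph{SIAM J. Math. Anal.} 49 (2017), 1895--1911.

\bibitem{APTW}
R.~Alaifari, B.~Pineau, M.~A. Taylor and M.~Wellershoff.
Cheeger's constant for the Gabor transform and ripples.
arXiv:2512.18058.

\bibitem{BDPRT}
S.~Bertolini, J.~de Dios Pont, B.~Pineau, J.~P.~G. Ramos and M.~A. Taylor.
$L^2$-stability for STFT phase retrieval.
arXiv:2605.20527.

\bibitem{BR}
C.~Bortolotto and J.~P.~G. Ramos.
A complex-analytic proof of square-restricted stable phase retrieval in Fock space.
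arXiv:2608.26365.

\bibitem{CCD}
J.~Cahill, P.~G. Casazza and I.~Daubechies.
Phase retrieval in infinite-dimensional Hilbert spaces.
\emph{Trans. Amer. Math. Soc. Ser. B} 3 (2016), 63--76.

\bibitem{Cheeger}
J.~Cheeger.
A lower bound for the smallest eigenvalue of the Laplacian.
In \emph{Problems in Analysis}, Princeton University Press, 1970, 195--199.

\bibitem{FG}
H.~F\"uhr and M.~Getter.
Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces.
arXiv:2512.24169.

\bibitem{Garnett}
J.~B. Garnett.
\emph{Bounded Analytic Functions}.
Academic Press, 1981.

\bibitem{Groechenig}
K.~Gr\"ochenig.
\emph{Foundations of Time-Frequency Analysis}.
Birkh\"auser, 2001.

\bibitem{GR1}
P.~Grohs and M.~Rathmair.
Stable Gabor phase retrieval and spectral clustering.
\emph{Comm. Pure Appl. Math.} 72 (2019), 981--1043.

\bibitem{GR2}
P.~Grohs and M.~Rathmair.
Stable Gabor phase retrieval for multivariate functions.
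\emph{J. Eur. Math. Soc.} 24 (2022), 1593--1615.
Statement numbers refer to arXiv:1903.01104.

\bibitem{GR3}
P.~Grohs and M.~Rathmair.
$L^2$-stability analysis for Gabor phase retrieval.
arXiv:2108.06154.

\bibitem{Hormander}
L.~H\"ormander.
\emph{Notions of Convexity}.
Birkh\"auser, 1994.

\bibitem{Rathmair}
M.~Rathmair.
Stable STFT phase retrieval and Poincar\'e inequalities.
arXiv:2407.00398.

\bibitem{Rudin}
W.~Rudin.
\emph{Function Theory in Polydiscs}.
W.~A. Benjamin, 1969.

\end{thebibliography}
\end{document}
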